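\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\rKR}{\overline{\mathrm{KR}}}
\newcommand{\rC}{\overline{C}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{A finite-field proof of the Shumakovitch--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang proved that in characteristic $p$, reduced $\fsl(p)$ link homology is independent of the basepoint and determines the unreduced homology. We give a short proof directly from the definitions. We set the variables of the foam evaluation equal to the elements of a finite field, and the theorem follows from the vanishing of the power sums of that field. The differential operator on which the earlier proofs rest is not needed. The same proof gives the theorem for $\fsl(N)$ whenever $N$ is a power of $p$.
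\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring. Write $\KR_N(L;R)$ for the $\fsl(N)$ homology of an oriented link $L$ \cite{KR,RW}, $\rKR_N(L,q;R)$ for its reduced version at a basepoint $q$, and $X_q$ for the basepoint operator. Grade $R[X]/X^N$ as the homology of the unknot, so that $X^k$ has homological degree $0$ and quantum degree $2k+1-N$.

\begin{theorem}\label{thm}
Let $R$ have prime characteristic $p$, and let $N=p^m$ with $m\ge1$. For any basepoints $q,r$ on an oriented link $L$, there are isomorphisms of bigraded $R$-modules
\begin{align*}
\Phi&\colon \rKR_N(L,q;R)\to\rKR_N(L,r;R) &&\text{with } \Phi X_r+X_q\Phi=0,\\
\Psi&\colon \KR_N(L;R)\to\rKR_N(L,q;R)\otimes_R R[X]/X^N &&\text{with } \Psi X_q+X\Psi=0.
\end{align*}
Both are induced by isomorphisms of chain complexes.
\end{theorem}

\paragraph{Previous results.}
Shumakovitch \cite{Sh} proved basepoint independence and the splitting for Khovanov homology over $\F_2$. The case $N=p$ of Theorem~\ref{thm} is Wang's theorem \cite[Theorem 1.1]{W}. We know of two proofs of it.

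Wang shows that the derivation $\nabla=\sum_i\partial/\partial x_i$ on foam decorations descends to a chain map. He then verifies, by computations with binomial sums and Wilson's theorem, that $X_r^{p-1}\nabla^{p-1}$ has the properties required of $\Phi$. He deduces the existence of $\Psi$ from a split union formula, which rests on the categorified MOY calculus.

Qi, Robert, Sussan and Wagner \cite[\S2]{QRSW} gave a simplified proof over a field. They take as input the action of $\nabla$ on the chain complex, with $\nabla^p=X_q^p=0$. They show that $\nabla$ and $X_q$ give an action of a $p\times p$ matrix algebra, and then apply Wedderburn's theorem and Morita equivalence.

\paragraph{What is new.}
Both of these proofs have two stages: construct $\nabla$ on the chain complex, then analyse its interaction with $X_q$. Our proof needs neither stage. It consists of one vanishing statement for closed foams (Lemma~\ref{lem:vanish}), proved by summing over the field $\F_N$, followed by an orthogonality argument (Lemma~\ref{lem:split}). The only input is the definition of the chain complex. We use no local foam relations, MOY calculus, split union formula or module theory, and even the relation $X_q^N=0$ is proved along the way.

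The case $m>1$ costs nothing extra and appears to be new. Wang leaves open whether his theorem holds when the characteristic merely divides $N$, and shows that his maps compose to zero when $N$ is composite \cite[Remark 1.2, Proposition 1.3]{W}. Theorem~\ref{thm} answers this for $N=p^m$ in characteristic $p$. We make no claim about the other cases.

Two ideas are borrowed. Wang already exploits the fact that the weights in the foam evaluation involve only differences of variables. Describing a reduced theory by differences of variables is familiar from \cite{Kh,ORS}, and is done for the two-component unlink in \cite[\S2.2]{QRSW}.

\section{The definition of the chain complex}

We recall the construction of Robert and Wagner \cite{RW}, in the conventions of \cite[\S2]{W}. This section applies to every $N$ and $R$.

\paragraph{Decorations.}
A facet labelled $\ell$ of a foam $F$ carries its own $\ell$ variables. A \emph{decoration} of $F$ is a polynomial $Q$ over $R$ in all these variables that is symmetric in the variables of each facet. (The dots of \cite{W} are the elementary symmetric polynomials.) The decorated foam is written $QF$ and is $R$-linear in $Q$. For homogeneous $Q$, its quantum degree is $\deg F+2\deg Q$, where the integer $\deg F$ depends only on $F$. When foams are glued, their decorations are multiplied, and the variables of facets that merge are identified.

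\paragraph{Evaluation.}
A \emph{colouring} $c$ of a closed foam $F$ assigns to each facet labelled $\ell$ an $\ell$-element subset of $\{1,\dots,N\}$, subject to a compatibility condition along the bindings. Let $Q(c)$ be obtained from $Q$ by replacing the variables of each facet by the indeterminates $T_i$ indexed by its subset. The \emph{evaluation} of $QF$ is
\begin{equation}\label{eq:eval}
\ev{QF}=\sum_c w(c)\,Q(c),\qquad w(c)=\pm\prod_{i<j}(T_i-T_j)^{n_{ij}(c)}.
\end{equation}
The signs and the integers $n_{ij}(c)$ depend only on $F$ and $c$, and their values will not matter. The construction rests on the following fact \cite[Lemma 2.14, Corollary 2.17, Proposition 2.18]{RW}, which is proved over $\Z$ and so holds over $R$ by linearity.
\begin{quote}
$\ev{QF}$ is a symmetric polynomial in $T_1,\dots,T_N$. If $Q$ is homogeneous, then $\ev{QF}$ is zero or homogeneous of degree $\frac12\deg F+\deg Q$.
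\end{quote}
Let $\varepsilon(QF)\in R$ be the constant term of $\ev{QF}$.

\paragraph{State spaces.}
Let $\Gamma$ be an MOY graph. For a linear combination $v$ of decorated foams $\emptyset\to\Gamma$ and a decorated foam $b\colon\Gamma\to\emptyset$, put $(v,b)=\varepsilon(v\cup b)$. The \emph{state space} $V(\Gamma)$ is the $R$-module of all such $v$, modulo those with $(v,b)=0$ for every $b$. If $q$ is a point on an edge of $\Gamma$ labelled $1$, the operator $X_q$ on $V(\Gamma)$ multiplies the decoration by the variable of the facet containing $q$.

\paragraph{The complex.}
The complex $C$ of a link diagram is the direct sum, with grading shifts, of the modules $V(\Gamma)$ over the complete resolutions $\Gamma$ of the diagram. Its differential is a signed sum of maps that glue on \emph{undecorated} foams, and its homology is $\KR_N(L;R)$. A basepoint $q$ lies on an edge labelled $1$ in every resolution. The foams in the differential are products near $q$, so $X_q$ is a chain map. The reduced complex $\rC_q$ is $X_q^{N-1}C$ with its quantum grading shifted by $1-N$, and its homology is $\rKR_N(L,q;R)$.

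\section{The proof}

From now on $R$ has characteristic $p$ and $N=p^m$.

Call a decoration, or the corresponding decorated foam, \emph{balanced} if the decoration is a polynomial in the differences $y-z$ of the variables. Here $y$ and $z$ may belong to different facets. Undecorated foams are balanced. Homogeneous components of balanced decorations are balanced, and so is the result of gluing balanced foams.

If $x$ is the variable of a facet labelled $1$, then every decoration $Q$ can be written as
\begin{equation}\label{eq:expand}
Q=\sum_{k\ge0}x^kQ_k\qquad\text{with each $Q_k$ a balanced decoration.}
\end{equation}
Indeed, replace every variable $y$ of $Q$, including $x$, by $(y-x)+t$. Let $Q_k$ be the coefficient of $t^k$. It is balanced and still symmetric in the variables of each facet, and setting $t=x$ gives \eqref{eq:expand}.

\begin{lemma}\label{lem:vanish}
Let $QF$ be a closed balanced foam, and let $x$ be the variable of a facet labelled~$1$. Then $\varepsilon(x^kQF)=0$ for every $k\ge0$ other than $N-1$.
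\end{lemma}

\begin{proof}
We may assume that $Q$ is homogeneous. List the elements of the field $\F_N$ as $\alpha=(\alpha_1,\dots,\alpha_N)$. Their differences are invertible, so we may put $T=\alpha$ in each term of \eqref{eq:eval}. The values lie in the ring $R\otimes_{\F_p}\F_N$, which contains $R$. Let $g_i$ be the sum of the values of $w(c)Q(c)$ over the colourings $c$ that assign $\{i\}$ to the facet of $x$.

Both $w(c)$ and $Q(c)$ depend only on differences of the $T_i$. Hence, for every $h\in\Z[x]$ and every index $j$,
\[
\ev{h(x)QF}(\alpha_1-\alpha_j,\dots,\alpha_N-\alpha_j)=\sum_i g_i\,h(\alpha_i-\alpha_j).
\]
Subtracting $\alpha_j$ permutes $\F_N$, and the evaluation is symmetric, so the left side is independent of $j$. For $h=1-x^{N-1}$ the right side is $g_j$. Thus all the $g_i$ have the same value $g$, and
\begin{equation}\label{eq:sum}
\ev{x^nQF}(\alpha)=g\sum_{\beta\in\F_N}\beta^n=
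\begin{cases}0&\text{if }0\le n<N-1,\\ -g&\text{if }n=N-1.\end{cases}
\end{equation}
The first equality holds for all $n\ge0$. The second is the standard formula for the power sums of a finite field.\footnote{For $n=0$ the sum is $N=0$, and for $n=N-1$ it is $N-1=-1$. For $0<n<N-1$, some $\lambda\in\F_N^\times$ has $\lambda^n\ne1$. Multiplication by $\lambda^n$ fixes the sum, so the sum is $0$.}

Now suppose that $\varepsilon(x^kQF)\ne0$. By homogeneity, $\ev{x^kQF}$ is a nonzero constant, so its value at $\alpha$ is nonzero. By \eqref{eq:sum}, $g\neq0$ and $k\ge N-1$. By \eqref{eq:sum} again, $\ev{x^{N-1}QF}$ is a nonzero polynomial. Its degree is $N-1-k$, so $k\le N-1$.
\end{proof}

Let $B(\Gamma)\subset V(\Gamma)$ be the $R$-span of the balanced foams.

\begin{lemma}\label{lem:split}
Let $q$ lie on an edge of $\Gamma$ labelled $1$. Then $X_q^N=0$, and every element of $V(\Gamma)$ is uniquely of the form $\sum_{k=0}^{N-1}X_q^ka_k$ with $a_k\in B(\Gamma)$.
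\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $V(\Gamma)=\sum_{k\ge0}X_q^kB(\Gamma)$. We can also apply \eqref{eq:expand} to foams $\Gamma\to\emptyset$. Since gluing merges the two facets at $q$, this shows that for $v\in V(\Gamma)$,
\begin{equation}\label{eq:test}
v=0\quad\text{if}\quad (X_q^kv,b)=0\ \text{ for all $k\ge0$ and all balanced $b\colon\Gamma\to\emptyset$.}
\end{equation}
For $a\in B(\Gamma)$ and balanced $b$, Lemma~\ref{lem:vanish} gives
\begin{equation}\label{eq:orth}
(X_q^ka,b)=0\quad\text{unless } k=N-1.
\end{equation}
Together these give $X_q^Na=0$. This proves that $X_q^N=0$ and that the required expression exists.

For uniqueness, suppose that $\sum_{k=0}^{N-1}X_q^ka_k=0$, and fix $0\le i\le N-1$. Apply $X_q^{N-1-i}$ and pair with any balanced $b$. By \eqref{eq:orth}, the terms with $k\ne i$ vanish, so $(X_q^{N-1}a_i,b)=0$. Now \eqref{eq:orth} and \eqref{eq:test} give $a_i=0$.
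\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $B\subset C$ be the direct sum of the modules $B(\Gamma)$. It is a bigraded subcomplex, because the differential glues on undecorated foams. Its definition involves no basepoint.

By Lemma~\ref{lem:split}, $C=\bigoplus_{k=0}^{N-1}X_q^kB$, where each summand is a copy of the complex $B$, and $X_q^{N-1}C=X_q^{N-1}B$. The same holds for $r$. So the formulas
\[
\Phi(X_q^{N-1}a)=X_r^{N-1}a,\qquad
\Psi(X_q^ka)=X_q^{N-1}a\otimes(-X)^k\qquad(a\in B,\ 0\le k<N)
\]
define isomorphisms of complexes $\Phi\colon\rC_q\to\rC_r$ and $\Psi\colon C\to\rC_q\otimes_R R[X]/X^N$.

If $a$ has quantum degree $d$, then $X_q^{N-1}a\in\rC_q$ and $X_r^{N-1}a\in\rC_r$ have degree $d+N-1$, while $X_q^ka$ and $\Psi(X_q^ka)$ have degree $d+2k$. Thus both maps are bigraded.

The identity $\Psi X_q=-X\Psi$ is immediate, since $X_q^N=0$ and $X^N=0$. For $\Phi$, note that $(X_r-X_q)a\in B$ whenever $a\in B$. Using $X_q^N=X_r^N=0$, we get
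\[
\Phi(X_rX_q^{N-1}a)=\Phi\bigl(X_q^{N-1}(X_r-X_q)a\bigr)=X_r^{N-1}(X_r-X_q)a=-X_q\Phi(X_q^{N-1}a).
\]
Finally, pass to homology, which commutes with tensoring by the free module $R[X]/X^N$.
\end{proof}

\begin{remark}
Wang's operator satisfies $\nabla(X_q^ka)=kX_q^{k-1}a$ for $a\in B$. So for $N=p$ we have $B=\ker\nabla$, and Lemma~\ref{lem:split} recovers the decomposition that \cite{QRSW} obtain from Morita theory. For $m>1$ the kernel of $\nabla$ also contains $X_q^pB$, so $\nabla$ no longer singles out the reduced complex.
\end{remark}

\end{document}
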